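\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\def\la{\lambda} \def\ep{\varepsilon} \def\ii{{\rm i}} \def\Re{{\rm Re}\,}
\def\cD{{\cal D}} \def\cE{{\cal E}} \def\cT{{\cal T}} \def\cR{{\cal R}}

\begin{document}
\title{Uniform spectral asymptotics for \\ smoothly scaled left triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the whole spectrum of an $n\times n$ left triangular matrix whose entries sample a smooth, not necessarily symmetric, kernel. The $k$-th eigenvalue is approximated by an explicit nonlinear function of the $k$-th eigenvalue of the limiting integral operator. The relative error is $O(n^{-2})$, uniformly for $k$ up to an explicit positive proportion of $n$, and up to $k=n$ for Hankel matrices. For the remaining indices we prove sharp bounds with no assumption on turning points. Below the threshold we also obtain a quantization rule to all orders and uniform asymptotics of the eigenvectors. The results are applied to the zeta functions of a family of subshifts.
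\end{abstract}

\noindent{\bf Keywords}: triangular matrix, spectrum, integral operator, discrete WKB method, topological pressure

\medskip
\noindent{\bf AMS Subject Classification}: Primary 15A18; Secondary 39A06, 45C05, 37D35.

\section{Smoothly scaled left triangular matrices}

Let $K$ be a real $C^\infty$ function on $[0,1]^2$ with $K(x,1-x)>0$ for all $x$. Put
$$h=\frac1{n+1/2},\qquad x_i=(i-\tfrac12)h,\qquad t_k=(k-\tfrac12)\pi h .$$
The left triangular matrix generated by $K$ is the $n\times n$ matrix $A$ with entries $K(x_i,x_j)$ for $i+j\le n+1$ and zeros elsewhere. Its continuous counterpart is the operator
$$Lf(x)=\int_0^{1-x}K(x,y)f(y)\,dy$$
in $L^2[0,1]$. We write $\la_k$ for the eigenvalues of $A$, and $\mu_1,\mu_2,\dots$ for the nonzero eigenvalues of $L$, listed by decreasing modulus with algebraic multiplicities. For vectors we use $\langle F,F'\rangle=h\sum F_iF'_i$, the corresponding norm $\|\cdot\|$, and the maximum norm $\|\cdot\|_\infty$. The sampling map is $(Pf)_i=f(x_i)$. The letters $c,C$ denote positive constants independent of $k$ and $n$, and $n$ is always large.

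Blank \cite{Bl} considered $K\equiv1$ and column weights $K(x,y)=\phi(y)$. For each fixed $k$ he obtained $\la_k=n\mu_k+O(1)$, which is a relative error $O(1/n)$, and approximated the eigenvector with error $O(1/n)$. For $K\equiv1$ the matrix $A^{-2}$ is tridiagonal Toeplitz apart from one corner, and classical formulas (see, e.g., \cite{YC}) give exactly
\begin{equation}\label{binary}
\la_k=\frac{(-1)^{k+1}}{2\sin(t_k/2)} .
\end{equation}
So the linear law fails when $k$ is comparable with $n$.

For other kernels, a fixed eigenvalue is covered by the approximation theory of compact operators \cite{Os}, and $L$ itself was studied by Khromov and his coauthors \cite{KK}. For column weights, $A^{-1}$ is similar to a Jacobi matrix \cite{Ho}. Distribution theorems \cite{KMS,KVA} and their uniform versions \cite{BBM,Ba} then describe $1/\la_k$ up to $o(1)$, and three-term recurrences have a well developed WKB theory \cite{CC,Ge}. Finer uniform results exist for Toeplitz matrices with a fixed symbol \cite{DIK,BBGM}. We know of no earlier result that locates the eigenvalues of $A$ uniformly in $k$ for a general kernel, when $A^{-1}$ is neither banded nor normal. The closest one in spirit is the asymptotic correction of finite difference Sturm--Liouville eigenvalues by Paine, de Hoog and Anderssen \cite{PHA}.

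Our correction depends only on the values of $K$ on the secondary diagonal. Let
$$g(x)=\sqrt{K(x,1-x)K(1-x,x)},\qquad G=\int_0^1g,\qquad z_-=\frac2{\max g},\qquad z_+=\frac2{\min g},$$
$$Q(x,z)=1-\frac{z^2g(x)^2}4,\qquad \theta(x,z)=2\arcsin\min\Big(1,\frac{zg(x)}2\Big),\qquad \Theta(z)=\int_0^1\theta(x,z)\,dx .$$
Here $z\ge0$, and $\theta,\Theta$ are extended as odd functions of $z$. Let $Z:[-\pi,\pi]\to[-z_+,z_+]$ be the inverse of $\Theta$. It is analytic near $0$, with $Z(t)=t/G+O(t^3)$. The threshold is $\kappa=\Theta(z_-)/\pi\in(0,1]$. We fix an arbitrary $\ep\in(0,\kappa)$.

\begin{theorem}\label{main}
There is $k_0=k_0(K)$ such that $\mu_k$ is real and simple for $k\ge k_0$. The eigenvalues of $A$ can be numbered so that, for every $k\le n$ with $\mu_k$ semisimple,
$$\la_k=\frac{1+\delta_{k,n}}{Z(hG/\mu_k)},$$
where, uniformly in $k$:
\begin{itemize}
\item[(a)] $\delta_{k,n}=O(n^{-2})$ for $k\le(\kappa-\ep)n$;
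\item[(b)] $\delta_{k,n}=O(n^{-2})$ for all $k\le n$, if $g$ is constant;
\item[(c)] $\delta_{k,n}=O\big(n^{-2/3}(n+1-k)^{-1/3}\big)$ for all $k\le n$. This improves to $O(1/n)$ if $g'$ vanishes at some point where $g$ attains its minimum.
\end{itemize}
The bound in (b) and both bounds in (c) are attained, at $k=n-1$ or $k=n$, by suitable kernels.
\end{theorem}

If $\phi(x)K(x,y)$ is symmetric for some smooth $\phi>0$, then $L$ is self-adjoint in $L^2(\phi\,dx)$ and no index is excluded. This covers column weights and Hankel kernels $K=\phi(x+y)$, whose matrices are flipped triangular Toeplitz matrices. In the Hankel case (b) reads
$$\la_k=\frac{\phi(1)\,(1+O(n^{-2}))}{2\sin\big(h\phi(1)/(2\mu_k)\big)},\qquad 1\le k\le n,$$
and for $\phi\equiv1$ its main term is (\ref{binary}).

To describe the eigenvectors, define
$$u(x)=\exp\int_0^x\frac{\partial_1K}{K}(s,1-s)\,ds,\qquad v(y)=\frac{K(1-y,y)}{u(1-y)},\qquad w=uv,$$
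$$\xi(x)=\Big(\frac{w(1-x)}{w(x)}\Big)^{1/4},\qquad a=u\xi .$$
Then $w(x)w(1-x)=g(x)^2$. For column weights $u=1$ and $w=\phi$. Let $f_k$ be an eigenfunction for $\mu_k$ with $\max|f_k|=1$.

\begin{theorem}\label{orders}
Let $k_0\le k\le(\kappa-\ep)n$. Then $\la_k$ is real and simple. Put $z=1/\la_k$. There are smooth even functions $\eta_j$ on $(-z_-,z_-)$, depending only on $K$, such that for every $N$
\begin{equation}\label{rule}
\frac{\Theta(z)}h+\sum_{j=1}^{N-1}\eta_j(z)\Big(\frac hz\Big)^j=(-1)^{k+1}(k-\tfrac12)\pi+O(k^{-N}).
\end{equation}
Define $\chi:[0,1]\to[0,1]$ by $G^{-1}\int_0^{\chi(x)}g=\Theta(z)^{-1}\int_0^x\theta(s,z)\,ds$. Then $\la_k$ has an eigenvector $e$ with
\begin{equation}\label{vec}
(e)_i=\frac{a(x_i)}{a(\chi(x_i))}\,Q(x_i,z)^{-1/4}f_k(\chi(x_i))+O(1/n).
\end{equation}
Both estimates are uniform in $k$, and the second also in $i$.
\end{theorem}

For $k\ge k_0$ the constants depend on $K$ only through $\min K(x,1-x)$ and finitely many derivatives. Other uniform grids, such as $i/n$, are therefore covered by composing $K$ with an affine map depending on $n$. We need more smoothness than the $C^1$ assumed in \cite{Bl}. Also, above the threshold the error in (c) can be as large as the spacing of the eigenvalues, and we do not resolve them individually there.

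The proof treats column weights first (Section 2), and then regards a general kernel as a perturbation (Section 3). The order $n^{-2}$ comes from comparing two expansions, in $1/k$ and in $h$ (Section 4).

\section{Left triangular matrices with column weights}

Let $B$ be the binary left triangular matrix and $J$ the flip matrix. Then $\Sigma=JB$ is the lower triangular matrix of ones. Put $\Delta=\Sigma^{-1}$, $w_i=w(x_i)$, $W={\rm diag}(w_i)$ and
$$H=W^{-1/2}B^{-1}W^{-1/2}.$$
This matrix is symmetric and similar to $(BW)^{-1}$. Its nonzero entries are $\pm(w_iw_j)^{-1/2}$ with $i+j\in\{n+1,n+2\}$, that is, with $x_j=1-x_i\mp h/2$. Hence
\begin{equation}\label{rows}
\sum_j|H_{ij}|\le\frac2{g(x_i)}+O(h^2),\qquad \|H\|\le z_++O(h^2).
\end{equation}
Let $z_1,\dots,z_n$ be the eigenvalues of $H$, listed by increasing modulus.

\begin{proposition}\label{weights}
The sign of $z_k$ is $(-1)^{k+1}$, and $|z_k|\asymp hk$. The difference $|z_k|-Z(t_k)$ is
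\begin{itemize}
\item[(a)] $O(h/k)$ for $k\le(\kappa-\ep)n$;
\item[(b)] $O(h^2)$ for $k\ge n/10$, if $g$ is constant;
\item[(c)] $O(h^{2/3}(n+1-k)^{-1/3})$ for all $k$, and $O(h)$ if $g'$ vanishes at a point where $g$ attains its minimum.
\end{itemize}
\end{proposition}

The alternation of signs is known \cite{Ho}. The estimates rest on a Pr\"ufer angle, which we now introduce.

Suppose $f=zBWf$, and put $p_i=f_i$, $q_i=f_{n+1-i}$ and $\tilde w_i=w_{n+1-i}=w(1-ih)$. Then
\begin{equation}\label{rec}
q_i=q_{i-1}+zw_ip_i,\qquad p_{i+1}=p_i-z\tilde w_iq_i\quad(1\le i\le n),\qquad q_0=p_{n+1}=0.
\end{equation}
For any positive weights, the values $z>0$ for which (\ref{rec}) has a nonzero solution are the reciprocals of the singular values of $\widetilde W^{1/2}\Sigma W^{1/2}$, where $\widetilde W={\rm diag}(\tilde w_i)$. In our case this matrix is $JH^{-1}$, so these values are the $|z_k|$. Comparison with (\ref{binary}) gives $|z_k|\asymp hk$.

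The recurrence is a product of shears $V(s)(p,q)=(p,q+sp)$ and $U(s)(p,q)=(p-sq,q)$. We follow polar angles continuously from $s=0$. The angle of an image is then monotone in $s$ and in the initial angle. Start from $(p_1,q_0)=(1,0)$ and let $\Phi(z)$ be the angle of $(p_{n+1},q_n)$. It increases strictly from $\Phi(0)=0$, so
$$\Phi(|z_k|)=(k-\tfrac12)\pi .$$
At this point $q_n$ has sign $(-1)^{k+1}$. An eigenvector has $q_n=p_1$, and changing the sign of $z$ changes the sign of $q$. This gives the sign of $z_k$.

For the rest of this section we replace $\tilde w_i$ by $\frac12(w(1-x_i)+w(1-x_{i+1}))$, where $x_{n+1}=1$. The weights, and hence all $|z_k|$, change by factors $1+O(h^2)$, which is harmless in (a)--(c). With $U_i=U(zw(1-x_i)/2)$ and $Q_i=Q(x_i,z)$ we get
$$\binom{p_{n+1}}{q_n}=U_{n+1}T_n\cdots T_1\binom10,\qquad
T_i=U_iV(zw_i)U_i=\begin{pmatrix}2Q_i-1&-zw(1-x_i)Q_i\\ zw_i&2Q_i-1\end{pmatrix}.$$
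If $Q_i>0$, put $s_i=g(x_i)\sqrt{Q_i}/w_i$. In the coordinates $(p,s_iq)$ the matrix $T_i$ is the rotation by $\theta_i=\theta(x_i,z)$. By continuity in $z$, it increases angles by exactly $\theta_i$. Such a change of coordinates preserves quadrants, so it changes angles by less than $\pi/2$.

\begin{lemma}\label{pruf}
Let $Q_i>0$ for $l\le i\le m$. Let $\psi_i$ be the angle, in the coordinates $(p,s_iq)$, of the image of a fixed vector under $T_i\cdots T_{l+1}$. Put $\ell_i=\frac12\log(s_{i+1}/s_i)$ and $r_i=\ell_i/\sin\theta_i$. Then $\psi_m-\psi_l=\sum_{l<i\le m}\theta_i+O(\cR)$, where
$$\cR=\max|r_i|+\sum|r_{i+1}-r_i|+\sum|r_i|\big(|\ell_i|+|\theta_{i+1}-\theta_i|\big).$$
\end{lemma}

\begin{proof}
Passing from $s_i$ to $s_{i+1}$ acts on angles as the time-$\ell_i$ map of $\dot\psi=\sin2\psi$. So $\psi_{i+1}=\psi_i+\theta_{i+1}+\ell_i\sin2\psi_i+O(\ell_i^2)$. For $\omega_i=2\psi_i-\theta_i$ it follows that
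$$2\sin\theta_i\sin2\psi_i=\cos\omega_i-\cos\omega_{i+1}+O(|\ell_i|+|\theta_{i+1}-\theta_i|).$$
Multiply by $r_i/2$ and sum by parts.
\end{proof}

For an interval $I\subset[0,1]$, let $\rho_z(I)$ be the angle by which the product of the $T_i$ with $x_i\in I$, $i\le n$, turns $(1,0)$. It is nondecreasing in $z$. Changing the initial vector changes it by less than $\pi$, so it is additive up to $O(1)$ per cut. Also $\Phi(z)=\rho_z([0,1])+O(1)$. In the next two lemmas $z$ ranges over a compact subset of $(0,\infty)$, primes are derivatives in $x$, and $M\ge1$ is a bound for $|Q'|$ and $|Q''|$.

\begin{lemma}\label{well}
We always have $\rho_z(I)\le\pi|I|/h+O(1)$, with equality up to $O(1)$ if $Q\le0$ on $I$. If $Q\ge h$ on $I$, then
$$\rho_z(I)=\frac1h\int_I\theta\,dx+O(\Lambda_I),\qquad \Lambda_I=1+\int_IQ^{-1/2}dx .$$
\end{lemma}

\begin{proof}
For $Q_i\le0$ the matrix $-T_i$ maps the quadrant $p\le0\le q$ into itself. By continuity from $Q_i=0$, $T_i$ maps the angles $[\pi/2,\pi]$ into $[3\pi/2,2\pi]$. This proves the equality for $Q\le0$, with an absolute constant and for every $z$. The inequality follows by increasing $z$.

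Now let $Q\ge h$ on $I$, which we may take closed. Put $\Omega=hQ'Q^{-3/2}$. Let $I_0$ be the interval between the first and the last point of $I$ at which $|\Omega|\le2\sqrt M$; it may be empty. Integrating
$$\Omega'=hQ''Q^{-3/2}-\tfrac32hQ'^2Q^{-5/2}$$
over $I_0$, and using $hQ^{-3/2}\le Q^{-1/2}$, we obtain
$$h\int_{I_0}Q'^2Q^{-5/2}=O(\Lambda_I),\qquad \max_{I_0}|\Omega|=O(\Lambda_I).$$
Over a step of length $h$, $Q$ changes by a bounded factor and $Q'$ changes by $O(Q)$. Moreover $\sin\theta\asymp\sqrt Q$. Hence $|r_i|\le C(1+|\Omega|)$, and each summand in $\cR$ is $O(h^2(Q^{-3/2}+Q'^2Q^{-5/2}))$. So $\cR=O(\Lambda_I)$ on $I_0$. The sum of the $\theta_i$ differs from $h^{-1}\int\theta$ by $O(1+\int|\theta'|)=O(\Lambda_I)$. The claim on $I_0$ now follows from Lemma \ref{pruf}.

Let $I'$ be one of the at most two remaining intervals. There $Q$ is monotone; let $Q_*$ be its supremum. At the corresponding end, $Q'^2\ge4MQ_*^3/h^2\ge4MQ_*$. Since $Q'^2$ varies by at most $2MQ_*$ on $I'$, we have $|Q'|\ge cQ_*^{3/2}/h$ throughout. Thus $|I'|\le Ch/\sqrt{Q_*}$.

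In the coordinates $(p,\sqrt{Q_*}\,q)$, each $T_i$ is the rotation by $\pi$ followed by the time-one map of a linear flow. The nonzero coefficients of this flow have moduli $(\pi-\theta_i)(s_i/\sqrt{Q_*})^{\pm1}=O(\sqrt{Q_*})$. So each step turns by $\pi+O(\sqrt{Q_*})$. Therefore both $\rho_z(I')$ and $h^{-1}\int_{I'}\theta$ equal $\pi|I'|/h+O(1)$.
\end{proof}

The set $\{Q>0\}$ may have infinitely many components, and $\Lambda_I$ is not bounded. Both difficulties are absorbed by shifting $z$ by $O(h)$, a device familiar from semiclassical asymptotics near critical levels \cite{Iv}.

\begin{lemma}\label{sand}
$\Theta(z-Ch)-Ch\le h\Phi(z)\le\Theta(z+Ch)+Ch$.
\end{lemma}

\begin{proof}
Let $\nu$ be a large constant, and write $Q_z=Q(\cdot,z)$. Note that $-\partial_zQ\asymp1$, and that $\partial_z\theta=g/\sqrt Q$ where $Q>0$.

For the upper bound choose $z'=z+O(\nu h)$ with $Q_{z'}\le Q_z-2\nu h$. Let $I$ run over those components of $\{Q_z>\nu h\}$ on which the maximum $Q_*$ exceeds $2\nu h$. Outside them $\theta(x,z')=\pi$. On them $\theta(x,z')-\theta(x,z)\ge\nu hQ_z^{-1/2}$. Lemma \ref{well} gives
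$$\Phi(z)\le\frac{\Theta(z')}h+C-\sum_I\Big(\nu\int_IQ_z^{-1/2}-C\Lambda_I\Big),$$
with $C$ independent of $\nu$. If $I$ does not reach $0$ or $1$, then $Q'=0$ at the maximum point, so $|I|\ge\sqrt{Q_*/M}$ and $\int_IQ_z^{-1/2}\ge M^{-1/2}$. For large $\nu$ these terms of the sum are nonnegative. The at most two other terms are bounded below.

For the lower bound let $I$ run over those components of $\{Q_z>-h\}$ on which the maximum $Q_*$ is positive. Outside them $Q_z\le0$. Choose $z'=z-O(h)$ with $Q_z+2h\le Q_{z'}\le Q_z+Ch$. Then $\rho_z(I)\ge\rho_{z'}(I)$, and $Q_{z'}\ge h$ on $I$. On $I$ we also have
$$\theta(x,z')-\theta(x,z'-\nu h)\ge\frac{c\nu h}{\sqrt{Q_{z'}+C\nu h}}\ge c'\sqrt\nu\,hQ_{z'}^{-1/2}.$$
With $\Lambda_I$ computed at $z'$, it follows that
$$\Phi(z)\ge\frac{\Theta(z'-\nu h)}h-C+\sum_I\Big(c'\sqrt\nu\int_IQ_{z'}^{-1/2}-C\Lambda_I\Big).$$
An interior component has $|I|\ge\sqrt{(Q_*+h)/M}$, so $\int_IQ_{z'}^{-1/2}\ge c$. We conclude as before.
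\end{proof}

\begin{proof}[Proof of Proposition \ref{weights}]
Let $0<z<z_-$ and use the angles $\psi_1=\theta_1,\psi_2,\dots,\psi_{n+1}$ of Lemma \ref{pruf}. The form of $U_{n+1}$ shows that $p_{n+1}$ is a positive multiple of $\cos\tilde\Phi$, where $\tilde\Phi=\psi_{n+1}-\theta_{n+1}/2$. This shear preserves $q$, and $\theta_{n+1}/2<\pi/2$. Hence $\tilde\Phi=(k-\frac12)\pi$ exactly when $\Phi=(k-\frac12)\pi$, and $\tilde\Phi-\Phi=O(1)$ always. Moreover
$$\tilde\Phi=\sum_{i\le n}\theta_i+\tfrac12\theta_{n+1}+O(\cR).$$

(a) If $z$ stays away from $z_-$, then $\cR=O(h/z)$. The midpoint rule gives $\tilde\Phi=\Theta(z)/h+O(h/z)$. By monotonicity of $\Phi$, the $|z_k|$ in question lie in such a range. Now use $|z_k|\asymp hk$.

(b) Here $\vartheta=\pi-\theta$ does not depend on $x$, $z=z_+\cos(\vartheta/2)$, and $\cR=O(h/\vartheta)$. If $\vartheta\ge h$ at $z=|z_k|$, then $\vartheta=\pi-t_k+O(h^2/\vartheta)$. Hence $\vartheta^2=(\pi-t_k)^2+O(h^2)$, which gives the claim. At $\vartheta=h$ we have $\Phi=\pi n+O(1)$, so only $O(1)$ indices remain. For them both $|z_k|$ and $Z(t_k)$ are $z_++O(h^2)$, by (\ref{rows}).

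(c) By (a) we may assume $k\ge\kappa n/2$. Lemma \ref{sand} and (\ref{rows}) give
$$Z(t_k-Ch)-Ch\le|z_k|\le Z(\min(\pi,t_k+Ch))+Ch .$$
For $z<z_+$ let $Q_*=\max_xQ$, and let $m$ be the measure of $\{Q>0\}$. The function $\Theta$ is absolutely continuous, and
$$m\ge cQ_*,\qquad \Theta'\ge cm/\sqrt{Q_*},\qquad \pi-\Theta\le Cm\sqrt{Q_*}.$$
Thus $\Theta'\ge c(\pi-\Theta)^{1/3}$, and so
\begin{equation}\label{holder}
|Z(t)-Z(t')|\le C\big|(\pi-t)^{2/3}-(\pi-t')^{2/3}\big|\qquad(0\le t,t'\le\pi).
\end{equation}
Since $\pi-t_k=\pi h(n+1-k)$, the first bound follows. If $g'=0$ at a point where $g$ attains its minimum, then $m\ge c\sqrt{Q_*}$. So $Z$ is Lipschitz, which gives the second bound.
\end{proof}

\section{Left triangular matrices with a general kernel}

By the choice of $u$ and $v$ we have $K(x,y)=u(x)v(y)(1+R(x,y))$, where $R$ and its gradient vanish on $x+y=1$. Let $X$ be the lower triangular matrix with $X_{ij}=R(1-ih,x_j)$ for $j\le i$, and let $\Gamma={\rm diag}\sqrt{u(x_i)/v(x_i)}$. Then $A=\Gamma W^{1/2}J(\Sigma+X)W^{1/2}\Gamma^{-1}$, whence
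$$A^{-1}=\Gamma(H+E)\Gamma^{-1},\qquad E=-W^{-1/2}(I+\Delta X)^{-1}\,\Delta X\Delta\,JW^{-1/2}.$$
The matrix $\Delta X$ is lower triangular with entries $O(h)$. So $(I+\Delta X)^{-1}$ is bounded, by the discrete Gronwall inequality. Let $e_k$ be the orthonormal eigenvectors of $H$.

\begin{lemma}\label{small}
$\|Ee_k\|\le Ch/k$ for all $k\le n$.
\end{lemma}

\begin{proof}
The vector $f=W^{-1/2}e_k$ satisfies (\ref{rec}) with $z=z_k$, $p=f$ and $q=Jf$. The quantity ${\cal H}_i=w_ip_i^2+\tilde w_iq_{i-1}q_i$ would be conserved if the weights were constant. So its increments are $O(h)$ times a sum of squares of neighbouring entries. Hence $w_1p_1^2={\cal H}_1\le|{\cal H}_i|+C\|f\|^2$. Averaging over $i$ gives $|p_1|\le C$.

The matrix $\Delta X\Delta$ is lower triangular, with entries $X_{ij}-X_{i-1,j}-X_{i,j+1}+X_{i-1,j+1}$. For $j\le i-2$ these are mixed differences of a smooth function, so they are $O(h^2)$ and their increments in $j$ are $O(h^3)$. For $j=i-1,i$ they are $O(h^2)$ because $R$ vanishes to second order. Substitute $q_j=(p_j-p_{j+1})/(z_k\tilde w_j)$ and sum by parts. With $p_0=0$ this gives
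$$|(\Delta X\Delta q)_i|\le\frac{Ch^2}{|z_k|}\big(|p_1|+|p_{i-1}|+|p_i|+|p_{i+1}|+\|p\|\big).$$
Thus $\|Ee_k\|\le Ch^2/|z_k|\le Ch/k$.
\end{proof}

Number the eigenvalues $\zeta_k=1/\la_k$ of $H+E$ so that their real parts are in the same order as the $z_k$.

\begin{lemma}\label{loc}
We have $\zeta_k=z_k+O(h)$ for all $k$. If $g$ is constant, then $\zeta_k=z_k+O(h^2)$ for $k\ge n/2$.

There is $k_0$ such that, for $k_0\le k\le(\kappa-\ep)n$, the eigenvalue $\zeta_k$ is real and simple and $\zeta_k=z_k+O(h/k)$. Its spectral projection $\Pi_k$ for $A$ is uniformly bounded. If $|z-\zeta_k|\le ch$, $F$ is a vector and $r=F-zAF$, then
\begin{equation}\label{stab}
|1-z\la_k|\,\|F\|\le C\|r\|,\qquad \|F-\Pi_kF\|_\infty\le Ck^2\|r\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Kahan's theorem \cite{Ka} states that, for Hermitian $H$, arbitrary $E$ and our ordering, $\sum|\zeta_k-z_k|^2\le2\|E\|_{\rm F}^2$, where $\|\cdot\|_{\rm F}$ is the Frobenius norm. Lemma \ref{small} gives $\|E\|_{\rm F}=O(h)$, which proves the first claim. For the others we use
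$$\|E(\zeta-H)^{-1}\|^2\le S(\zeta):=\sum_j\frac{\|Ee_j\|^2}{|\zeta-z_j|^2}.$$
Where $S(\zeta)\le1/4$, the matrix $\zeta-H-\sigma E$ is invertible for all $\sigma\in[0,1]$, and its inverse has norm at most $2\|(\zeta-H)^{-1}\|$. Below, $\nu$ is a large constant.

Let $g$ be constant. By Proposition \ref{weights}(b), any interval of length $sh^2$, $s\ge1$, contains $O(\sqrt s)$ of the $z_j$ with $j\ge n/10$. Suppose that $|\Re\zeta|\ge z_+/2$ and that $\zeta$ lies outside the discs $|\zeta-z_j|\le\nu h^2$. Dyadic summation gives $S(\zeta)\le C\nu^{-3/2}+O(h^2)\le1/4$. A chain of $m$ overlapping discs has $m\le C\sqrt{m\nu}$, so its diameter is $O(h^2)$. As $\sigma$ varies, eigenvalues cannot leave these chains. Different chains are separated by vertical lines, so the numbering is preserved. This proves the second claim.

Now let $k\le(\kappa-\ep)n$ be large. Proposition \ref{weights}(a), applied with $\ep/2$, gives $|z_j-z_k|\ge c_1h|j-k|$ for all $j$. In the strip $|\Re\zeta-z_k|\le c_1h/2$, outside the disc $|\zeta-z_k|<\nu h/k$, we have
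$$S(\zeta)\le C\nu^{-2}+C\sum_{j\ne k}j^{-2}(j-k)^{-2}\le C\nu^{-2}+Ck^{-2}\le1/4 .$$
So the strip contains exactly one eigenvalue of $H+E$. It lies in the disc and has index $k$, and it is real because the matrix is real. We may choose $k_0$ for $\ep=\kappa/2$, since any remaining indices grow with $n$.

On the circle $|\zeta-z_k|=c_1h/2$ the resolvent of $A^{-1}$ is $O(1/h)$. Hence $\Pi_k=O(1)$. By the maximum principle, the resolvent restricted to the range of $I-\Pi_k$ is $O(1/h)$ inside the circle. Put $F'=F-\Pi_kF$. From $(I-zA)^{-1}=I+z(A^{-1}-z)^{-1}$ we get $\|F'\|\le Ck\|r\|$.

The first inequality in (\ref{stab}) follows from $(1-z\la_k)F=\Pi_kr+(1-z\la_k)F'$, because $1-z\la_k=O(1/k)$. The second follows from $F'=zAF'+r-\zeta_kA\Pi_kr$ and the general bound $\|AF\|_\infty\le C\|F\|/h$.
\end{proof}

\begin{lemma}\label{limit}
After increasing $k_0$, for $k\ge k_0$ the eigenvalue $\mu_k$ is real and simple, $h\la_k\to\mu_k$ as $n\to\infty$, and
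\begin{equation}\label{mu}
G/\mu_k=(-1)^{k+1}(k-\tfrac12)\pi+O(1/k).
\end{equation}
The first $k_0-1$ eigenvalues of $A$ can be renumbered so that $h\la_k\to\mu_k$, with error $O(h^2)$ when $\mu_k$ is semisimple.
\end{lemma}

\begin{proof}
Regard $hA$ as an integral operator with a step kernel. This kernel converges in $L^2$ to the kernel of $L$. So the nonzero eigenvalues, with multiplicities, and their spectral projections converge. By Lemma \ref{loc} and Proposition \ref{weights}(a), for large fixed $k$ the eigenvalue $\la_k$ is the $k$-th largest in modulus, and $G/(h\la_k)=(-1)^{k+1}(k-\frac12)\pi+O(1/k)+o(1)$. This proves the first assertion.

Let $\mu$ be semisimple, and let $\Pi$ be the projection for the eigenvalues of $hA$ that tend to $\mu$. Let $f$ run through a basis of the eigenspace of $\mu$; these functions are smooth. The vectors $\Pi Pf$ converge to $f$ as step functions, so they form a uniformly independent basis of the range of $\Pi$. By the midpoint rule, $(hA-\mu)\Pi Pf=O(h^2)$. Hence $hA-\mu$ has norm $O(h^2)$ on this range.
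\end{proof}

\section{Expansion to all orders and proofs of the theorems}

We treat $z\in(-z_-,z_-)$ and $\tau=h/z$ as independent parameters, with $\tau$ small. By a symbol we mean a formal power series in $\tau$ whose coefficients are smooth in the space variables and in $z$, and even in $z$. Put
$$\Psi(x,z)=\frac1z\int_0^x\theta(s,z)\,ds,\qquad \cE(x)=e^{\ii\Psi(x,z)/\tau}.$$
The function $\Psi$ is smooth and even in $z$, and $\Psi(x,0)=\int_0^xg$. Since $g(1-x)=g(x)$, we have $\cE(1-x)=e^{\ii\Theta(z)/h}\,\overline{\cE(x)}$.

The Euler--Maclaurin formula for the midpoint rule gives, for smooth $f$,
\begin{equation}\label{em}
hAPf=\sum_{l<N}h^{2l}PL_lf+O(h^{2N}\|f\|_{C^{2N}}).
\end{equation}
Here $L_0=L$, and for $l\ge1$ the function $L_lf(x)$ is a constant multiple of $[\partial_y^{2l-1}(K(x,y)f(y))]_{y=0}^{y=1-x}$.

\begin{lemma}\label{wkb}
There are a symbol $Y=Q^{-1/4}+O(\tau)$ and real symbols $d=O(\tau^2)$ and $\alpha=O(\tau)$, the last independent of $x$, with the following property. For any $N$, truncate them at a sufficiently high order and put
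$$F(x;z,\tau)=\Re(e^{\ii\alpha}aY\cE)+d .$$
If
\begin{equation}\label{phase}
\Theta(z)/h+2\alpha(z,\tau)\equiv\pi/2\pmod{2\pi},
\end{equation}
then $\|PF-zAPF\|_\infty=O(\tau^N)$, and $\|PF\|\ge c$ for small $\tau$. Both bounds are uniform for $z$ in compact subsets of $(-z_-,z_-)$.
\end{lemma}

\begin{proof}
{\it Summation.} Define
\begin{align*}
\cD b(y)&=\frac{(b\cE)(y+h/2)-(b\cE)(y-h/2)}{z\cE(y)}\\
&=\int_{-1/2}^{1/2}(\ii\Psi'b+\tau b')(y+z\tau s)\exp\Big(\ii z\int_0^s\Psi'(y+z\tau s')\,ds'\Big)ds .
\end{align*}
The last expression is smooth in $(z,\tau)$ and even in $z$. Its Taylor coefficients in $\tau$ are differential operators:
$$\cD=\ii g+\tau\cD_1+\cdots,\qquad \cD_1=Q^{1/4}\,\partial\,Q^{1/4}.$$
So $\cD$ is invertible on symbols, with $\cD^{-1}=(\ii g)^{-1}+\tau g^{-1}\cD_1g^{-1}+\cdots$.

For a symbol $Y$ let $b_Y(x,\cdot)=\cD^{-1}(K(x,\cdot)aY)$. The sum defining $A$ telescopes. Since $(n+1-i)h=1-x_i$, we obtain, to any order in $\tau$,
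\begin{equation}\label{tel}
(zAP(aY\cE))_i=b_Y(x_i,1-x_i)\,\cE(1-x_i)-b_Y(x_i,0).
\end{equation}

{\it The oscillating part.} Define the antilinear operator $\cT Y(x)=\overline{\ii\,b_Y(x,1-x)}/a(x)$. Its first two terms involve only $K$ and its gradient on $x+y=1$, so in computing them we may replace $K$ by $u(x)v(y)$. Using $w/g=\xi^{-2}$ and $\xi(1-x)=1/\xi(x)$, we find
$$\cT={\cal C}(I+\ii\tau{\cal P}+\cdots),\qquad {\cal C}Y(x)=\overline{Y(1-x)},\qquad {\cal P}=g^{-1}\big(\cD_1-\sqrt Q\,\xi'/\xi\big).$$
Under the reflection, $\cD_1$ changes sign, while $g$, $Q$ and $\xi'/\xi$ do not. Hence
$$\cT^2=I+2\ii\tau g^{-1}\cD_1+\cdots,$$
and all coefficients of $\cT^2$ are linear differential operators. The equation $\cT^2Y^\circ=Y^\circ$ is therefore solved term by term by quadratures, starting from $Q^{-1/4}$. Then $Y=\frac12(Y^\circ+\cT Y^\circ)$ has the same leading term and satisfies $\cT Y=Y$, that is, $b_Y(x,1-x)=-\ii a\overline Y$. By (\ref{tel}) and (\ref{phase}), to any order,
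$$zAP\,\Re(e^{\ii\alpha}aY\cE)=P\,\Re(e^{\ii\alpha}aY\cE)-P\,\Re\big(e^{\ii\alpha}b_Y(\cdot,0)\big).$$

{\it The smooth part.} By (\ref{em}) it remains to solve
$$\sum_{l\ge0}(z\tau)^{2l}L_ld=\tau\Big(d+\Re\big(e^{\ii\alpha}b_Y(\cdot,0)\big)\Big)$$
with $d=\sum_{j\ge2}d_j\tau^j$ and $\alpha=\sum_{j\ge1}\alpha_j\tau^j$. The leading term of $b_Y(x,0)$ is $-\ii\beta(x)$, where $\beta(x)=K(x,0)a(0)Q(0,z)^{-1/4}/g(0)$ is real. So the equation holds at order $\tau$. At order $\tau^{j+1}$ it reads
$$Ld_{j+1}=\alpha_j\beta+\text{(terms already determined)}.$$
The operator $L$ maps $C^\infty[0,1]$ bijectively onto the smooth functions vanishing at $1$, because differentiation gives a Volterra equation of the second kind. Since $\beta(1)\ne0$, exactly one $\alpha_j$ makes the right side vanish at $1$, and $d_{j+1}$ is then determined. All these functions are smooth and even in $z$.

{\it The norm.} Put $\varphi_i=\Psi(x_i,z)/\tau$. Up to errors $O(\tau)$ and positive factors of order one, the entries $i$ and $n+1-i$ of $PF$ are $\cos\varphi_i$ and $\sin(\varphi_i+\theta(x_i,z)/2)$. Since $|\theta|/2$ stays away from $\pi/2$, they cannot both be small.
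\end{proof}

\begin{proof}[Proof of Theorem \ref{orders} and of Theorem \ref{main}(a)]
Indices $k<k_0$ are covered by Lemma \ref{limit} and $Z(t)=t/G+O(t^3)$. Let $k_0\le k\le(\kappa-\ep)n$.

{\it Step 1: expansion in $1/k$.} For $k$ below any fixed bound, (\ref{rule}) follows from Lemma \ref{loc} by adjusting the constant. For large $k$ the intermediate value theorem gives a solution $z=z_k+O(h/k)$ of
$$\Theta(z)/h+2\alpha(z,h/z)=(-1)^{k+1}(k-\tfrac12)\pi .$$
This implies (\ref{phase}), and $|\tau|\asymp1/k$. Lemma \ref{wkb} and (\ref{stab}) give $\zeta_k=z+O(hk^{-N})$ for any prescribed $N$. This proves (\ref{rule}) with $\eta_j=2\alpha_j$. They also show that
\begin{equation}\label{evec}
PF(\cdot\,;\zeta_k,h\la_k)+O(k^{-N})\quad\text{is an eigenvector,}
\end{equation}
with the error taken in the maximum norm.

Put $D_k=\Theta(\zeta_k)/h-G/\mu_k$; we know that $D_k=O(1/k)$. Letting $n\to\infty$ in (\ref{rule}) gives
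$$G/\mu_k+\sum_{j<N}\eta_j(0)\mu_k^j=(-1)^{k+1}(k-\tfrac12)\pi+O(k^{-N}).$$
Subtract this from (\ref{rule}). By evenness $\eta_j(\zeta_k)-\eta_j(0)=O(h^2k^2)$. Since $\Theta(z)=Gz+O(z^3)$, we also have
\begin{equation}\label{taumu}
|h\la_k-\mu_k|\le Ck^{-2}(|D_k|+h^2k^3).
\end{equation}
Absorbing the term $Ck^{-2}|D_k|$ for large $k$, we obtain
\begin{equation}\label{large}
|D_k|\le C_N(h^2k+k^{-N}).
\end{equation}

{\it Step 2: expansion in $h$.} Let $n\ge k^m$, where $m$ is a sufficiently large fixed integer. Differentiating $\mu_kf_k=Lf_k$ gives $\|f_k\|_{C^l}\le C_lk^l$, and hence $\|Pf_k\|\ge ck^{-1/2}$. The same holds for the eigenfunction $f_k^*$ of the transposed kernel, which generates $A^{\rm T}$ and satisfies the same hypotheses.

Increasing $k_0$ if necessary, we may apply (\ref{stab}) with $z=h/\mu_k$. By (\ref{em}) the residual of $Pf_k$ is $O(h^2k^2)$. So $A$ and $A^{\rm T}$ have eigenvectors
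\begin{equation}\label{evec2}
e=Pf_k+O(h^2k^4),\qquad e^*=Pf_k^*+O(h^2k^4).
\end{equation}
Since $\Pi_k$ is bounded, $|\langle e^*,e\rangle|\ge c\|e^*\|\|e\|\ge c'/k$. Pairing (\ref{em}) with $e^*$ gives
$$(h\la_k-\mu_k)\langle e^*,Pf_k\rangle=h^2\langle e^*,PL_1f_k\rangle+O(h^4k^4).$$
Replace the sums by integrals. For large $m$ this yields
$$h\la_k=\mu_k+h^2\,\frac{\int f_k^*L_1f_k}{\int f_k^*f_k}+O(h^3k^m),$$
where the quotient is $O(k^2)$. Insert this into $D_k$, expand $\Theta$ at $0$, and increase $m$. We find numbers $\gamma_k$, independent of $n$, such that
\begin{equation}\label{low}
|D_k-h^2\gamma_k|\le Ch^3k^m\le Ch^2\qquad(n\ge k^m).
\end{equation}

{\it Step 3: comparison.} Take $N=2m$. At $n=k^m$, the estimates (\ref{large}) and (\ref{low}) together give $\gamma_k=O(k)$. Hence (\ref{low}) gives $D_k=O(h^2k)$ for all $n\ge k^m$. For $n<k^m$ the same bound follows from (\ref{large}). Therefore $\zeta_k=Z(hG/\mu_k)+O(h^3k)$ throughout the range. Since $|\zeta_k|\asymp hk$, Theorem \ref{main}(a) follows.

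{\it Step 4: eigenvectors.} Note that $\chi(x)-x$ and $Q-1$ are $O(\zeta_k^2)=O(h^2k^2)$. For $n\ge k^m$ the main term of (\ref{vec}) is thus $f_k(x_i)+O(h^2k^3)$, and (\ref{vec}) follows from (\ref{evec2}).

For $n<k^m$ use (\ref{evec}) with $N=m$, so that its error is $O(1/n)$. Comparing (\ref{evec}) with (\ref{evec2}) as $n\to\infty$ with $k$ fixed shows that
$$F(x;0,\mu_k)=b_kf_k(x)+O(k^{-m}),\qquad |b_k|\asymp1 .$$
It remains to compare
$$F(x;\zeta_k,h\la_k)\qquad\text{and}\qquad \frac{a(x)}{a(\chi(x))}\,Q(x,\zeta_k)^{-1/4}F(\chi(x);0,\mu_k).$$
Their leading amplitudes coincide. By the definition of $\chi$, their phases differ by $O(D_k)=O(h^2k)$. All other terms carry a factor $\tau$ and are smooth and even in $z$. So they differ by $O(\zeta_k^2/k+|h\la_k-\mu_k|)$, which is $O(h^2k)$ by (\ref{taumu}). Since $h^2k=O(1/n)$, this proves (\ref{vec}).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
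By (a) we may assume $k\ge\kappa n/2$. Then $|\zeta_k|\asymp1$, and $hG/\mu_k=(-1)^{k+1}t_k+O(h^2)$ by (\ref{mu}). Parts (b) and (c) follow from Proposition \ref{weights}, Lemma \ref{loc}, and (\ref{holder}) or the Lipschitz bound for $Z$.

For sharpness we take $K=w(y)$, so that $E=0$.

First let $w=e^{sy}$, for which $g$ is constant. Let $|H|$ be the matrix of the moduli of the entries of $H$. Since $JH$ is bidiagonal, $H$ and $|H|$ have the same norm. All rows of $|H|$ except the first have sum $2\cosh(sh/4)/g$. The test vector $F_i=\sin\pi x_i$ has $F_1=O(h)$, and $|F_i-F_j|\le\pi h/2$ whenever $H_{ij}\ne0$. It gives
$$g|z_n|\ge2+(s^2/16-C_0-o(1))h^2$$
with an absolute constant $C_0$. But $g|Z|\le2$. So for large $s$ the error in (b) is of order $h^2$ at $k=n$.

Next suppose $g(1/2)>\min g$. The matrix $H$ is the weighted adjacency matrix of the path $1,n,2,n-1,\dots$, with a loop at the last vertex. Since $|z_n|\to z_+$, (\ref{rows}) shows that the rows with $x_i$ near $1/2$ have absolute sums at most $(1-c)|z_n|$. Iterating the eigenvalue equation, we see that $e_n$ is exponentially small at the loop. Changing the signs of its entries alternately along the path gives an approximate eigenvector for $-z_n$. Hence $|z_n|-|z_{n-1}|=O(e^{-cn})$.

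On the other hand, for $w=1+y$ we have $\pi-\Theta(z)\sim c(z_+-z)^{3/2}$ as $z\to z_+$, so $Z(t_n)-Z(t_{n-1})\asymp h^{2/3}$. For $w=2+\cos4\pi y$ we have $\pi-\Theta(z)\sim c(z_+-z)$, so this difference is of order $h$. In each example the error at $k=n-1$ or $k=n$ is at least of the corresponding order.
\end{proof}

\section{Application to symbolic dynamics}

Consider the subshift on $n$ symbols in which $j$ may follow $i$ exactly when $i+j\le n+1$. It appears in \cite{Bl} as the symbolic model of a piecewise linear Markov map, and its entropy is given by (\ref{binary}). We equip it with the potential $\log K(x_{y_1},x_{y_2})$, where $K>0$ and $y_1,y_2$ are the first two symbols of a sequence. Its transfer matrix is $A$. The topological pressure is then the logarithm of the Perron root of $A$, and the dynamical zeta function is $1/\det(I-tA)$ \cite{PP}.

\begin{corollary}
The pressure equals $\log((n+\frac12)\mu_1)+O(n^{-2})$. The zeta function has $n$ poles, all within $O(1/n)$ of the real segment $[-z_+,z_+]$. For $k_0\le k\le(\kappa-\ep)n$ the $k$-th pole is real and simple and equals $Z(hG/\mu_k)(1+O(n^{-2}))$.
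\end{corollary}

\begin{proof}
The kernel of $L^2$ is positive on $[0,1)^2$. By Jentzsch's theorem, $\mu_1$ is simple and strictly dominant, so Theorem \ref{main}(a) applies to the Perron root. The poles are the numbers $\zeta_k$. The remaining claims follow from (\ref{rows}), Lemma \ref{loc} and Theorem \ref{main}(a).
\end{proof}

\end{document}
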